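\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}^2}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{ON THE SOLVABILITY OF THE NIRENBERG PROBLEM\\
WITH ROTATIONALLY SYMMETRIC CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which rotationally symmetric functions $K$ on the two-sphere are
Gauss curvatures of conformal metrics. By results of Xu--Yang and Chen--Li, a
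non-degenerate $K$ is a curvature exactly when its derivative changes sign in
the region where $K>0$. We prove that this condition is not sufficient in
general: the positive polynomial $1-x_3(1-x_3)^2$ is not a curvature. In its
place we obtain nonlocal necessary and sufficient conditions. They apply to
every $K$ with a single interior minimum, to pinched $K$ with a single interior
maximum and, when a certain singular integral does not vanish, to piecewise
monotone $K$ after the addition of a large constant.
\end{abstract}

\section{Introduction}
This paper is concerned with the conformal metrics $e^{2u}g_0$ on the unit
sphere $(\Sp,g_0)$ of $\R^3$ whose Gauss curvature is a given function $K$,
that is, with the solutions of
\begin{equation}
\label{nir}
-\Delta u+1=Ke^{2u}\qquad\text{on $\Sp$}.
\end{equation}
We call $K$ a {\em curvature} if \eqref{nir} is solvable. Nirenberg's problem
asks for a description of all curvatures. Such a function is positive
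somewhere, and it obeys the identities of Kazdan and Warner \cite{kw}
(see also \cite{be})
\begin{equation}
\label{kw}
\int_{\Sp}\langle\nabla K,\nabla x_j\rangle\,e^{2u}d\sigma=0,\qquad j=1,2,3.
\end{equation}
The classical sufficient conditions of Morse or degree type
(see e.g.\ \cite{and,cgy,cy87}) require the non-degeneracy condition
\begin{equation}
\label{nd}
\Delta K(P)\neq0\qquad\text{whenever $\nabla K(P)=0$}.
\end{equation}
The best understood case is that of a non-constant, rotationally symmetric
function $K=k(x_3)$ (see \cite{cl1,cl2,cs,hong,xy}). Here \eqref{kw} says that
$k'$ changes sign. Chen and Li \cite{cl2} proved the stronger necessary
condition
\begin{equation}
\label{CL}
\text{$k'$ changes sign in the region where $k>0$},
\end{equation}
and Xu and Yang \cite{xy} had shown that \eqref{CL} is sufficient under
\eqref{nd}. Whether \eqref{CL} is sufficient by itself is the question taken up
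in \cite{cl3}, where it is answered positively on $\mathbb S^n$, $n\geq3$,
under a flatness assumption. In higher dimensions some such assumption is
needed, by the examples of Bianchi \cite{bi}. On $\Sp$, to our knowledge, the
question has remained open, and the recent account \cite{ml} still states the
criterion under \eqref{nd}. It is known that \eqref{CL} does not guarantee a
{\em rotationally symmetric} solution \cite{cl2}, and that for general positive
functions the conditions of Kazdan--Warner type are not sufficient \cite{hl}.
\par
We show here that the answer is negative, and we determine what replaces
\eqref{CL}. The relevant quantity at a critical point $P$ is the singular
integral
$$
\Lambda(P)={\rm p.v.}\int_{\Sp}\frac{K(x)-K(P)}{|x-P|^4}\,d\sigma(x).
$$
It is infinite, with the sign of $\Delta K(P)$, when $\Delta K(P)\neq0$. At a
degenerate point it depends on the whole of $K$, and it may be positive at a
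local maximum. The first two parts of our main result, Theorem~\ref{main},
concern functions for which $k'$ changes sign exactly once. If $k$ first
decreases and then increases, $K$ is a curvature if and only if $K>0$ and
$\Lambda<0$ at both poles. No non-degeneracy, flatness, positivity or smallness
is assumed. If $k$ first increases and then decreases, and
$0<\max K\leq2\min K$, the criterion is that $\Lambda>0$ at both poles. In
particular
$$
K=1-x_3(1-x_3)^2
$$
is positive, satisfies \eqref{CL}, and is not a curvature. The third part
allows any finite number of sign changes, and replaces \eqref{nd} by the weaker
requirement $\Lambda\neq0$. We define an explicit integer $m(K)\geq0$ and prove
a dichotomy. If $m(K)>0$, then $K+c$ is a curvature whenever it is positive. If
$m(K)=0$, then $K+c$ is not a curvature for any large constant $c$. Thus a
degree count, which in general is only a sufficient condition, becomes
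necessary as well. The reason is that, in a meridian plane, all the critical
points of the hyperbolic harmonic extension of $K$ have negative index, so that
they cannot cancel. We do not decide the remaining cases, such as $m(K)=0$
with several sign changes and $c$ small.
\par
Several ingredients come from earlier work. The combination of a symmetry
result with an analysis of the radial equation is modelled on the papers of
Bianchi and Egnell \cite{bi,bie} in dimension $n\geq3$; see \cite{jlx} for
related symmetry results on $\Sp$. In the pinched case we use the sphere
covering inequality of Gui and Moradifam \cite{gm}. The reduction to a vector
field on the ball is due to Chang, Gursky and Yang \cite{cgy,cy91}. Principal
values like $\Lambda$ occur in the blow-up analysis of \cite{ccl,sch}, and index
counts for planar elliptic equations are classical (see \cite{am}).
\bigskip

\begin{center}
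\textbf{Notations}
\end{center}

\begin{enumerate}
\item $\sigma$ is the area measure of $\Sp$ divided by $4\pi$, and
$P_\pm=(0,0,\pm1)$ are the poles.
\item $B$ is the open unit ball of $\R^3$. We set $D=B\cap\{x_2=0\}$,
$D_\rho=D\cap\{|x|<\rho\}$, and $\mathcal C=\Sp\cap\{x_2=0\}$.
\item For $P\in\Sp$, the chart centred at $P$ is
$z\mapsto(2z+(1-|z|^2)P)/(1+|z|^2)$, where $z\in P^\perp\simeq\R^2$. The
expression of $K$ in this chart is $K_P(z)$.
\item $C$ denotes positive constants, which may change from line to line.
\end{enumerate}

\section{Setting of the Problem and Auxiliary Results}
\noindent
If $\varphi$ is a M\"obius transformation of $\Sp$, possibly reversing the
orientation, with stretching factor $|\varphi'|$, and if $u$ solves
\eqref{nir}, then
$$
u_\varphi:=u\circ\varphi+\log|\varphi'|
$$
solves \eqref{nir} with $K\circ\varphi$ in place of $K$. For $\xi\in B$, let
$\varphi_\xi$ be the hyperbolic translation of $\overline B$ along a diameter
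which sends $0$ to $\xi$. One has $d\varphi_\xi(0)=(1-|\xi|^2)\,{\rm Id}$ and
$|\varphi_\xi'(x)|=(1-|\xi|^2)/|x+\xi|^2$ on $\Sp$. For $\xi\neq0$ we always
write
$$
\xi=\rho P,\qquad P\in\Sp,\qquad y=\frac{1-\rho}{1+\rho}.
$$
In the chart centred at $P$, the map $\varphi_\xi$ is then $z\mapsto yz$.

\begin{definition}
Let $K=k(x_3)$ with $k\in C^1([-1,1])$. We say that $K$ is a {\em valley} if,
for some $a\in(-1,1)$, the function $k$ is non-increasing and non-constant on
$[-1,a]$, and non-decreasing and non-constant on $[a,1]$. We say that $K$ is a
{\em ridge} if $-K$ is a valley.
\end{definition}

\begin{definition}
At a critical point $P$ of $K$ we set
$$
\Lambda(P):=\lim_{\delta\to0}\int_{|x-P|>\delta}\frac{K(x)-K(P)}{|x-P|^4}\,d\sigma
=\frac1{16\pi}\lim_{\delta\to0}\int_{|z|>\delta}\frac{K_P(z)-K_P(0)}{|z|^4}\,dz,
$$
whenever the limit exists in $[-\infty,+\infty]$.
\end{definition}

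\noindent
For a valley or a ridge the limit exists at the poles, since $k$ is monotone
near $\pm1$. With $\kappa(t)=k(\tanh t)$, Fubini's theorem gives
\begin{equation}
\label{poles}
\Lambda(P_\pm)=\frac18\int_{-1}^1\frac{k(s)-k(\pm1)}{(1\mp s)^2}\,ds
=\mp\frac1{16}\int_\R\kappa'(t)\,e^{\pm2t}dt.
\end{equation}
The maps $\varphi_\xi$ with $\xi$ on the vertical axis act as translations in
$t$. They affect neither the solvability of \eqref{nir} nor the signs in
\eqref{poles}. Hence {\em in the proofs about valleys and ridges we take
$a=0$.}

\subsection{Symmetry of solutions}

We need Bol's inequality in the following form
(see \cite[Proposition 2.1]{gm}). Suppose that a $C^2$ conformal metric on a
simply connected plane domain $\Omega$ has curvature at most $1$ and area at
most $4\pi$. Then the area $A$ and the perimeter $L$ of every $C^1$ open set
$\omega\Subset\Omega$ satisfy $L^2\geq A(4\pi-A)$.

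The next lemma is a form of the sphere covering inequality \cite{gm}. Since the
set $\omega$ need not be simply connected, we include a proof, along the lines
of \cite{ghm}.

\begin{lemma}
\label{sci}
Let $\Omega$ be an open hemisphere, and let $u_1,u_2\in C^2(\overline\Omega)$
solve \eqref{nir} in $\Omega$, with $0<K\leq1$ and $u_1=u_2$ on
$\partial\Omega$. If $\int_\Omega e^{2u_1}d\sigma\leq1$ and
$\omega=\{u_2>u_1\}$ is not empty, then
$\int_\omega(e^{2u_1}+e^{2u_2})\,d\sigma\geq1$.
\end{lemma}
\begin{proof}
Let $w=u_2-u_1$. For $t\geq0$, let $A_i(t)$ be the area of $\{w>t\}$ in the
metric $e^{2u_i}g_0$. As $\Delta w<0$ in $\omega$, the positive level sets of
$w$ are negligible. So the $A_i$ are continuous and non-increasing, and
$dA_2=e^{2t}dA_1$. For almost every $t$, the equation and the coarea formula
give
$$
\int_{\{w=t\}}|\nabla w|\leq A_2-A_1,\qquad
\int_{\{w=t\}}\frac{e^{2u_1}}{|\nabla w|}\leq-A_1'.
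$$
By the Cauchy--Schwarz and Bol inequalities, $A_1(4\pi-A_1)\leq-(A_2-A_1)A_1'$.
Therefore the function $F=A_2^2-e^{2t}A_1^2+4\pi(e^{2t}A_1-A_2)$ satisfies, in
the sense of measures,
$$
dF=2e^{2t}\big[(A_2-A_1)\,dA_1+A_1(4\pi-A_1)\,dt\big]\leq0.
$$
Since $F$ vanishes for large $t$, at $t=0$ we get
$(A_2-A_1)(A_1+A_2-4\pi)\geq0$. As $A_2(0)>A_1(0)$, the claim follows.
\end{proof}

\begin{proposition}
\label{symm}
Let $K$ be a valley, or a ridge with $0<\max K\leq2\min K$. Then every solution
of \eqref{nir} is rotationally symmetric.
\end{proposition}
\begin{proof}
Let $K$ be a valley. We use moving planes, in the form of \cite{bn}. Take the
chart centred at a point $P$ of the equator, with axes such that
$x_3=2z_2/(1+|z|^2)$. Then $K_P$ is even in $z_1$ and non-increasing in
$|z_1|$. For $\lambda\geq0$, let $r_\lambda$ be the M\"obius transformation
$z\mapsto(2\lambda-z_1,z_2)$, let $\Sigma_\lambda\subset\Sp$ be the cap
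$\{z_1>\lambda\}$, and set $w_\lambda=u_{r_\lambda}-u\in C^2(\Sp)$. Then
$w_\lambda=0$ on $\partial\Sigma_\lambda$ and
\begin{equation}
\label{wl}
-\Delta w_\lambda-K\big(e^{2u_{r_\lambda}}-e^{2u}\big)
=(K\circ r_\lambda-K)\,e^{2u_{r_\lambda}}\geq0\qquad\text{in $\Sigma_\lambda$}.
\end{equation}
Testing with the negative part of $w_\lambda$, we find
$\int_{\Sigma_\lambda}|\nabla w_\lambda^-|^2\leq
C\int_{\Sigma_\lambda}(w_\lambda^-)^2$, with $C=2\max(|K|e^{2u})$. By the
Sobolev inequality on the hemisphere $\Sigma_0$, there is $\delta>0$ such that
\begin{equation}
\label{small}
\sigma(\Sigma_\lambda\cap\{w_\lambda<0\})<\delta
\quad\Longrightarrow\quad w_\lambda\geq0\ \text{ in $\Sigma_\lambda$}.
\end{equation}
This applies for all large $\lambda$. Let $\lambda_0\geq0$ be the least number
such that $w_\lambda\geq0$ in $\Sigma_\lambda$ for all $\lambda\geq\lambda_0$,
and suppose that $\lambda_0>0$. We have $K\circ r_{\lambda_0}\not\equiv K$, for
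otherwise $K_P$ would be periodic in $z_1$ and, having a limit at infinity,
constant. By \eqref{wl} and the strong maximum principle, $w_{\lambda_0}>0$ in
$\Sigma_{\lambda_0}$. Then \eqref{small} applies for all $\lambda$ near
$\lambda_0$, a contradiction. So $w_0\geq0$ in $\Sigma_0$, and reversing the
$z_1$-axis gives $w_0\equiv0$. Thus $u$ is even with respect to the plane
through $P$ and the poles, for every $P$ on the equator.

Now let $K$ be a ridge. Adding a constant to $u$, we may assume
$\frac12\leq K\leq1$. Since $\int Ke^{2u}d\sigma=1$ and $K$ is not constant,
\begin{equation}
\label{area}
\int_{\Sp}e^{2u}d\sigma<2.
\end{equation}
For a horizontal unit vector $e$, let $\Omega_e=\Sp\cap\{x\cdot e>0\}$, let $r$
be the reflection in $e^\perp$, and put $A(e)=\int_{\Omega_e}e^{2u}d\sigma$. We
claim that $u=u\circ r$ whenever $A(\pm e)\leq1$. By \eqref{kw},
$$
\int_{\Omega_e}\big(-x_3k'(x_3)\big)(x\cdot e)
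\big(e^{2u}-e^{2u\circ r}\big)d\sigma=0,
$$
and $-x_3k'(x_3)$ is nonnegative and not identically zero. If
$u\not\equiv u\circ r$, the strong maximum principle therefore shows that
$u-u\circ r$ changes sign in $\Omega_e$. We apply Lemma~\ref{sci} to the pairs
$(u,u\circ r)$ and $(u\circ r,u)$, and add. The result is $A(e)+A(-e)\geq2$,
against \eqref{area}. This proves the claim.

The set of those $e$ with $A(e)=A(-e)$ is closed, and it is not empty by
continuity. Near any of its points we have $A(\pm e)<1$ by \eqref{area}, so the
claim shows that it is open. Hence it is the whole circle, and the claim applies
to every $e$.
\end{proof}

\noindent
The pinching was used only to obtain \eqref{area}, and we do not know whether
it is needed.

\begin{question}
If $K$ is any positive ridge, is every solution of \eqref{nir} rotationally
symmetric?
\end{question}

\subsection{The harmonic extension}

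For $K\in C^3(\Sp)$ and $\xi\in B$, we define
$$
\Gamma(\xi)=\int_{\Sp}K\circ\varphi_\xi\,d\sigma
=\int_{\Sp}K(x)\Big(\frac{1-|\xi|^2}{|x-\xi|^2}\Big)^2d\sigma,
\qquad
G(\xi)=2\int_{\Sp}(K\circ\varphi_\xi)\,x\,d\sigma.
$$
The function $\Gamma$ is the harmonic extension of $K$ for the hyperbolic metric
of $B$. It is real analytic and solves
\begin{equation}
\label{harm}
(1-|\xi|^2)\Delta\Gamma+2\,\xi\cdot\nabla\Gamma=0.
\end{equation}
Differentiating the kernel gives $\nabla\Gamma(0)=2G(0)$. Since the extension
commutes with M\"obius transformations, it follows that
$(1-|\xi|^2)\nabla\Gamma(\xi)=2G(\xi)$ in $B$.

To describe $G$ near $\partial B$, we write $G(\rho P)=G^\parallel-G^\perp P$
with $G^\parallel\in P^\perp$, and we set
$$
g(P)=\nabla K_P(0)=2\nabla K(P),\qquad R(P)=\int_{\R^2}\frac{q_P(z)}{|z|^4}\,dz.
$$
Here $q_P$ is $K_P$ minus its second order Taylor polynomial for $|z|<1$, and
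$q_P=K_P-K_P(0)$ for $|z|\geq1$. As $|q_P(z)|\leq C\min\{|z|^3,1\}$, the
function $R$ is continuous on $\Sp$. At a critical point $P$,
\begin{equation}
\label{LR}
\Lambda(P)=\pm\infty\quad\text{if $\pm\Delta K(P)>0$},\qquad
\Lambda(P)=\frac{R(P)}{16\pi}\quad\text{if $\Delta K(P)=0$}.
\end{equation}

\begin{lemma}
\label{expan}
As $y\to0$, uniformly in $P$, we have
\begin{gather}
G^\parallel=y\,g(P)+O(y^3|\log y|),\label{Gpar}\\
y^{-2}G^\perp=4\Delta K(P)\big(|\log y|+O(1)\big)+\tfrac2\pi R(P)+o(1),\label{Gperp}\\
\|K\circ\varphi_\xi-K(P)\|_{L^{4/3}(\Sp)}\leq C\big(y|g(P)|+y^{3/2}\big).\label{L43}
\end{gather}
\end{lemma}
\begin{proof}
In the chart centred at $P$,
$$
G^\parallel=\frac4\pi\int_{\R^2}\big(K_P-K_P(0)\big)\frac{y^3z}{(y^2+|z|^2)^3}\,dz,
\qquad
G^\perp=\frac2\pi\int_{\R^2}\big(K_P-K_P(0)\big)
\frac{y^2(|z|^2-y^2)}{(y^2+|z|^2)^3}\,dz.
$$
We split $K_P-K_P(0)$ into $q_P$ and the linear and quadratic Taylor terms on
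$\{|z|<1\}$. In $G^\parallel$ the quadratic term drops out by parity, $q_P$
contributes $O(y^3|\log y|)$, and the linear term gives
$$
2y\,g(P)\int_0^{y^{-2}}\frac{s\,ds}{(1+s)^3}=y\,g(P)+O(y^3).
$$
In $y^{-2}G^\perp$ the linear term drops out, and the quadratic term gives
$$
2\Delta K(P)\int_0^{y^{-2}}\frac{s(s-1)}{(1+s)^3}\,ds
=4\Delta K(P)\big(|\log y|+O(1)\big).
$$
The contribution of $q_P$ tends to $\frac2\pi R(P)$, uniformly in $P$, because
$(|z|^2-y^2)(y^2+|z|^2)^{-3}$ is dominated by its limit $|z|^{-4}$. Finally,
$|K_P(z)-K_P(0)|\leq|g(P)||z|+C\min\{|z|^2,1\}$. Integrating the power $4/3$ of
this bound against $y^2(y^2+|z|^2)^{-2}dz$ gives at most
$C(y|g(P)|)^{4/3}+Cy^2$, which is \eqref{L43}.
\end{proof}

\noindent
We call $k$ {\em piecewise monotone} if $[-1,1]$ is a finite union of intervals
on each of which $k$ is monotone, not necessarily strictly. For such functions,
the logarithmic term in \eqref{Gperp} cannot compete with $R$ near a degenerate
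critical point, as long as $g(P)=O(y)$.

\begin{lemma}
\label{limit}
Let $K=k(x_3)$, with $k\in C^3([-1,1])$ piecewise monotone. Then:
\begin{description}
\item[(i)] $\Lambda$ is continuous from the critical set of $K$ to
$[-\infty,+\infty]$;
\item[(ii)] if $P_j\to P$, $y_j\to0$ and $g(P_j)=O(y_j)$, then $P$ is a critical
point and $y_j^{-2}G^\perp(\xi_j)\to32\Lambda(P)$.
\end{description}
\end{lemma}
\begin{proof}
At a critical point $P$ with $\Delta K(P)\neq0$, both statements are clear from
\eqref{LR} and \eqref{Gperp}. If $\Delta K(P)=0$, they follow from the same
formulas once we show that
\begin{equation}
\label{glae}
|\Delta K|\leq C|\nabla K|^{1/2}\qquad\text{near $P$}.
\end{equation}
This is a one-sided form of Glaeser's inequality. Let $h(\theta)=k(\cos\theta)$,
so that $|\nabla K|=|h'|$ and $\Delta K=h''+h'\cot\theta$, with $\Delta K=2h''$
at the poles. If $\theta_0$ corresponds to $P$, then
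$h'(\theta_0)=h''(\theta_0)=0$. For some $\delta>0$, the function $h'$ does not
change sign on $[\theta_0,\theta_0+2\delta]$. Let $f=|h'|$ on this interval and
$f=0$ to its left. Then $f\geq0$, and $f'$ is Lipschitz continuous with some
constant $L>0$. For $\theta\in[\theta_0,\theta_0+\delta]$ we have
$|f'(\theta)|\leq L\delta$, and so
$$
0\leq f\Big(\theta-\frac{f'(\theta)}L\Big)\leq f(\theta)-\frac{f'(\theta)^2}{2L}.
$$
The same holds on the other side of $\theta_0$. Hence $|h''|^2\leq2L|h'|$ near
$\theta_0$, which proves \eqref{glae} if $P$ is not a pole. At a pole we also
use $|h'|\leq C|\theta-\theta_0|^2$, which gives
$|h'\cot\theta|\leq C|h'|^{1/2}$.
\end{proof}

\begin{definition}
\label{adm}
We say that $K=k(x_3)$ is {\em admissible} if $k\in C^3([-1,1])$ is non-constant
and piecewise monotone, and $\Lambda(P)\neq0$ at every critical point $P$ of
$K$. The restriction of such a $K$ to the great circle $\mathcal C$ changes its
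direction of monotonicity across finitely many points, or arcs on which it is
constant. We call them the {\em maxima} and {\em minima} of $K$ on $\mathcal C$,
an arc being counted once. By Lemma~\ref{limit}(i), $\Lambda$ has a constant
sign on each of them, and we set
$$
m(K):=\#\{\text{minima on $\mathcal C$ with $\Lambda>0$}\}
-\#\{\text{maxima on $\mathcal C$ with $\Lambda>0$}\}-1.
$$
\end{definition}

\noindent
Note that an extremal parallel meets $\mathcal C$ twice, while a pole is counted
once. Note also that $\Lambda$, $G$ and $m$ do not change when a constant is
added to $K$. By symmetry, $G$ maps $D$ into the plane $\{x_2=0\}$.

\begin{proposition}
\label{count}
Let $K$ be admissible. Then:
\begin{description}
\item[(i)] $|G(\xi)|\geq C^{-1}\big(y|g(P)|+y^2\big)$ for all $P$ and all small
$y$;
\item[(ii)] $\deg(G,D_\rho,0)=-m(K)$ for $\rho$ close to $1$;
\item[(iii)] $m(K)\geq0$, with equality if and only if $\Gamma$ has no critical
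point in $B$.
\end{description}
\end{proposition}
\begin{proof}
If (i) fails, there are $P_j\to P$ and $y_j\to0$ with
$G(\xi_j)=o(y_j|g(P_j)|+y_j^2)$. Then \eqref{Gpar} gives $g(P_j)=o(y_j)$, and
hence $G^\perp(\xi_j)=o(y_j^2)$. By Lemma~\ref{limit}(ii), $P$ is a critical
point with $\Lambda(P)=0$, which is excluded.

To prove (ii), choose a continuous function $n\colon\mathcal C\to\R$ which
equals the sign of $\Lambda$ at the critical points. For small $y$, the homotopy
$$
\theta\,G(\rho P)+(1-\theta)\big(y\,g(P)-y^2n(P)P\big),
\qquad\theta\in[0,1],\quad P\in\mathcal C,
$$
does not vanish. Indeed, along a sequence of zeros with $y_j\to0$ and $P_j\to P$,
the tangential component gives $g(P_j)=O(y_j^2|\log y_j|)$. By
Lemma~\ref{limit}(ii), both $G^\perp(\xi_j)$ and $n(P_j)$ then have the sign of
$\Lambda(P)$ for large $j$, so the normal component is not zero.

It remains to compute the winding number of $g(P)-n(P)P$ along $\mathcal C$. In
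the moving frame formed by $P$ and the positive unit tangent, which turns once,
this field has components $(-n,2\dot K)$, where the dot denotes the derivative
along $\mathcal C$. Pick one point in each maximum and in each minimum. Between
two consecutive points, $(-n,2\dot K)$ stays in the closed upper half-plane if
$K$ increases, and in the closed lower half-plane if $K$ decreases. At the
endpoints it lies on the horizontal axis, on the negative side exactly when
$\Lambda>0$. In both cases its argument therefore varies by
$\pi(\chi_{\max}-\chi_{\min})$, where $\chi$ equals $1$ if $\Lambda>0$ at the
indicated endpoint and $0$ otherwise. Every endpoint belongs to two arcs. Adding
up, and including the turn of the frame, we obtain $-m(K)$.

For (iii), let $\xi_0\in D$ be a critical point of $\Gamma$. Let $Z$ be the
first nonzero homogeneous term in the Taylor series of $\Gamma-\Gamma(\xi_0)$ at
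$\xi_0$, and let $\ell\geq2$ be its degree. By \eqref{harm}, $Z$ is a harmonic
polynomial on $\R^3$. If $\xi_0$ is off the axis, the rotational invariance of
$\Gamma$ gives $\partial_2Z=0$, so that $Z$ is a harmonic polynomial in
$(x_1,x_3)$. If $\xi_0$ is on the axis, $Z$ is a multiple of
$|x|^\ell L_\ell(x_3/|x|)$, where $L_\ell$ is the Legendre polynomial. In either
case, in polar coordinates of the plane $\{x_2=0\}$, we have
$Z=r^\ell f(\theta)$, where $f$ has exactly $2\ell$ zeros, all simple. The
gradient has components $r^{\ell-1}(\ell f,f')$ in the polar frame. Hence it
vanishes only at the origin, and its index is $1-\ell$.

Thus all the zeros of $G$ in $D$ are isolated and have negative index. By (i)
there are finitely many, and by (ii) their indices add up to $-m(K)$. Since
every critical point of $\Gamma$ can be rotated into $D$, (iii) follows.
\end{proof}

\subsection{Normalized solutions}

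We fix the action of the M\"obius group by working in the space
$$
X:=\Big\{v\in C^1(\Sp):\ \int_{\Sp}v\,x\,d\sigma=0\Big\}.
$$
Part (iii) below is a variant of an estimate in \cite{cgy}, where the
normalization is imposed on $e^{2v}$. Its proof uses the method of \cite{bm}.

\begin{lemma}
\label{norm}
The space $X$ has these properties:
\begin{description}
\item[(i)] for every $u\in C^1(\Sp)$ there is $\xi\in B$ with
$u_{\varphi_\xi}\in X$;
\item[(ii)] if $K\equiv1$, the only solution of \eqref{nir} in $X$ is $0$;
\item[(iii)] given $0<a<b$ and $p<\infty$, the solutions $v\in X$ of \eqref{nir}
with $a\leq K\leq b$ are bounded in $W^{2,p}(\Sp)$, uniformly in $K$.
\end{description}
\end{lemma}
\begin{proof}
For $0<|\xi|\leq1$, the vector $\int\log|x+\xi|\,x\,d\sigma$ depends
continuously on $\xi$ and is a positive multiple of $\xi$. This gives (ii),
because the solutions with $K\equiv1$ are the functions $\log|\varphi_\xi'|$.
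Moreover, $\int(u\circ\varphi_\xi)\,x\,d\sigma\to0$ as $|\xi|\to1$. So the field
$\xi\mapsto\int u_{\varphi_\xi}x\,d\sigma$ points inwards near $\partial B$ and
must vanish somewhere, which is (i).

For (iii), consider a sequence $(v_j,K_j)$, and let $\bar v_j$ be the mean value
of $v_j$. The measures $\mu_j=K_je^{2v_j}\sigma$ have mass one, and
\begin{equation}
\label{green}
v_j(x)-\bar v_j=-2\int_{\Sp}\log|x-x'|\,d\mu_j(x')+c_0
\end{equation}
for a universal constant $c_0$. If $M_j=\max v_j$ is bounded above, then
$v_j-\bar v_j$ is bounded in $W^{2,p}$, and $\mu_j(\Sp)=1$ bounds $\bar v_j$.

Suppose instead that $M_j=v_j(P_j)\to\infty$, with $P_j\to P$ and
$\mu_j\rightharpoonup\mu$, and put $\beta=\mu(\{P\})$. In the charts centred at
$P_j$, the functions $v_j(e^{-M_j}z)-M_j$ are nonpositive, vanish at $0$ and
have bounded Laplacians. By Harnack's inequality, a subsequence converges in
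$C^1_{\rm loc}(\R^2)$ to a function $V$ with
$$
-\Delta V\geq4a\,e^{2V},\qquad\int_{\R^2}-\Delta V\,dz\leq4\pi\beta.
$$
The mean of $V$ on $\{|z|=r\}$ is then at least $-2\beta\log r-C$ for $r\geq1$.
Since $e^{2V}$ is integrable, Jensen's inequality forces $\beta>\frac12$.

Two things follow. First, by \eqref{green}, $v_j-\bar v_j$ converges in $L^1$ to
a function bounded below by $-2\beta\log|x-P|-C$. So
$\int e^{2(v_j-\bar v_j)}d\sigma\to\infty$ by Fatou's lemma, and
$\bar v_j\to-\infty$. Secondly, $\mu(\Sp\setminus\{P\})<\frac12$. Hence Jensen's
inequality, applied in \eqref{green} to the part of $\mu_j$ outside a small
neighborhood of $P$, shows that $e^{2(v_j-\bar v_j)}$ is bounded in
$L^1_{\rm loc}(\Sp\setminus\{P\})$. Together these facts give $\mu=\delta_P$.
But then $0=\int v_j\,x\,d\sigma\to-2\int\log|x-P|\,x\,d\sigma\neq0$, a
contradiction.
\end{proof}

\section{The Main Result}

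\noindent
With the notions introduced above, our criteria read as follows.

\begin{theorem}
\label{main}
Let $K=k(x_3)$.
\begin{description}
\item[(i)] If $K$ is a valley, then $K$ is a curvature if and only if
$$
K(P_+)>0,\quad K(P_-)>0,\quad\Lambda(P_+)<0,\quad\Lambda(P_-)<0.
$$
\item[(ii)] If $K$ is a positive ridge, then \eqref{nir} has a rotationally
symmetric solution if and only if
$$
\Lambda(P_+)>0,\quad\Lambda(P_-)>0.
$$
When $\max K\leq2\min K$, this condition is necessary and sufficient for $K$ to
be a curvature.
\item[(iii)] If $K$ is admissible, then the following are equivalent:
\begin{description}
\item[\rm(a)] $K+c$ is a curvature for every constant $c>-\min K$;
\item[\rm(b)] $K+c_j$ is a curvature for some sequence $c_j\to+\infty$;
\item[\rm(c)] $\Gamma$ has a critical point in $B$;
\item[\rm(d)] $m(K)\neq0$.
\end{description}
\end{description}
\end{theorem}

\begin{proof}
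By Proposition~\ref{symm}, in (i) and (ii) we only have to decide when a
rotationally symmetric solution exists. With $x_3=\tanh t$ and
$v(t)=u-\log\cosh t$, equation \eqref{nir} becomes
\begin{equation}
\label{ode}
v''+\kappa(t)e^{2v}=0,\qquad t\in\R.
\end{equation}
Put $\eps=-1$ for a valley and $\eps=1$ for a ridge. Then $\eps\kappa'\geq0$ for
$t<0$ and $\eps\kappa'\leq0$ for $t>0$. Also $|\kappa'|\leq Ce^{-2|t|}$, and we
write $\kappa_\pm=\kappa(\pm\infty)=K(P_\pm)$. If $v-t$ is bounded and $v'\to1$
as $t\to-\infty$, we have the Pohozaev identity
\begin{equation}
\label{poho}
E(t):=v'(t)^2+\kappa(t)e^{2v(t)}-1=\int_{-\infty}^t\kappa'e^{2v}ds.
\end{equation}
The proof has five steps. The first two give (i) and (ii). The other three give
(iii), where (a)$\Rightarrow$(b) is trivial and (c)$\Leftrightarrow$(d) is
Proposition~\ref{count}(iii).
\vskip4pt
\noindent
\textbf{Step I.} The conditions in (i) and (ii) are necessary.

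Let $v$ come from a solution on $\Sp$, so that $v'(\pm\infty)=\mp1$ and
$E(\pm\infty)=0$. Consider first a valley. Since $K$ is positive somewhere, we
may assume $\kappa_->0$. If $\kappa_+\leq0$, then $\kappa$ has a first zero
$t_0<0$, and $\kappa\leq0$ on $[t_0,\infty)$. By \eqref{poho},
$v'(t_0)^2-1=E(t_0)<0$, while $v'$ is non-decreasing on $[t_0,\infty)$. This
contradicts $v'(+\infty)=-1$. Hence $\kappa_\pm>0$.

Next, in both cases,
\begin{equation}
\label{slope}
|v'|\leq1\ \text{ on $\R$},\qquad|v'|<1\ \text{ where $\kappa>0$}.
\end{equation}
For a ridge this follows from the strict concavity of $v$. For a valley, $E$
first decreases and then increases, so $E\leq0$. This gives \eqref{slope} where
$\kappa\geq0$. The set $\{\kappa<0\}$ is empty or a bounded interval, on which
$v'$ is monotone, so the bound holds there too.

By \eqref{slope}, the function $\omega=e^{2v-2t}$ is non-increasing, and it is
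strictly decreasing where $\kappa>0$. Therefore
$\eps\kappa'(t)(\omega(t)-\omega(0))\geq0$ on $\R$. The inequality is strict on
the nonempty open set where $t<0$, $\kappa'\neq0$ and $\kappa>0$. Consequently
$$
0=\eps E(+\infty)=\int_\R\eps\kappa'e^{2t}\omega\,dt
>\omega(0)\int_\R\eps\kappa'e^{2t}dt=-16\,\omega(0)\,\eps\Lambda(P_+).
$$
Thus $\eps\Lambda(P_+)>0$. Changing $t$ into $-t$ gives $\eps\Lambda(P_-)>0$.
\vskip4pt
\noindent
\textbf{Step II.} The conditions in (i) and (ii) are sufficient.

Assume $\kappa_\pm>0$ and $\eps\Lambda(P_\pm)>0$. For $\alpha\in\R$, let
$v_\alpha$ be the maximal solution of
\begin{equation}
\label{volt}
v(t)=t+\alpha-\int_{-\infty}^t(t-s)\kappa(s)e^{2v(s)}ds.
\end{equation}
It solves \eqref{ode} and depends continuously on $\alpha$. Fix $T$ such that
$\kappa\geq\kappa_+/2$ on $[T,\infty)$. A solution which reaches $T$ is concave
from there on, and it exists on all of $\R$. So the set $\mathscr G$ of those
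$\alpha$ for which $v_\alpha$ is global is open. For $\alpha\in\mathscr G$, the
derivative $v_\alpha'$ is negative somewhere beyond $T$, since otherwise
$v''_\alpha$ would stay below a negative constant. Hence
$v_\alpha\to-\infty$ at least linearly as $t\to+\infty$, locally uniformly in
$\alpha$, and
$$
e(\alpha):=\int_\R\kappa'e^{2v_\alpha}dt=v_\alpha'(+\infty)^2-1
$$
is continuous on $\mathscr G$. We consider the open set
$\mathscr A=\{\alpha\in\mathscr G:\ \eps e(\alpha)>0\}$. For
$\alpha\in\mathscr A$ we have $v_\alpha'\leq1$. This holds for a ridge by
concavity, and for a valley by the proof of \eqref{slope}, since again
$E\leq0$. Thus
\begin{equation}
\label{upper}
v_\alpha(t)\leq t+\alpha\qquad\text{for all $t\in\R$ and $\alpha\in\mathscr A$}.
\end{equation}

We claim that $\mathscr A$ contains all large $\alpha$. By \eqref{volt}, as
$\alpha\to+\infty$ the difference between $v_\alpha(s-\alpha)$ and
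$$
U(s)=s-\log\big(1+\tfrac14\kappa_-e^{2s}\big)
$$
tends to $0$ in $C^1((-\infty,s_1])$, for each $s_1$. Fix $s_1$ with
$U'(s_1)<-\frac34$ and $\|\kappa\|_\infty e^{2U(s_1)}<\frac14$, and let $\alpha$
be large. As long as $v_\alpha'\leq-\frac12$ on $[s_1-\alpha,t]$, we have
$$
|\kappa(t)|e^{2v_\alpha(t)}\leq\tfrac14,\qquad
e^{2v_\alpha(t)}\leq Ce^{-t-\alpha},\qquad|E(t)|\leq Ce^{-\alpha}.
$$
The last bound follows from \eqref{poho} and $|\kappa'|\leq Ce^{-2|t|}$. These
bounds give $v_\alpha'(t)^2\geq\frac12$, so they persist for all
$t\geq s_1-\alpha$. Hence $\alpha\in\mathscr G$ and, for such $t$,
$$
|v_\alpha'(t)+1|\leq|v_\alpha'(t)^2-1|\leq Ce^{-\alpha}(1+e^{-t}).
$$
In particular $v_\alpha(t)-v_\alpha(0)\to-t$ for each $t$, and
$v_\alpha(t)\leq v_\alpha(0)$ for $t\geq0$. Using Fatou's lemma for $t<0$ and
dominated convergence for $t>0$, we obtain
$$
\liminf_{\alpha\to+\infty}e^{-2v_\alpha(0)}\eps e(\alpha)
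\geq\int_\R\eps\kappa'e^{-2t}dt=16\,\eps\Lambda(P_-)>0,
$$
which proves the claim.

On the other hand, $\mathscr A\neq\R$. Indeed, $v_\alpha(t)-t-\alpha\to0$ for
each $t$ as $\alpha\to-\infty$, by \eqref{volt}. If $\mathscr A=\R$, then
\eqref{upper}, dominated convergence for $t<0$ and Fatou's lemma for $t>0$ give
$$
0\leq\limsup_{\alpha\to-\infty}e^{-2\alpha}\eps e(\alpha)
\leq\int_\R\eps\kappa'e^{2t}dt=-16\,\eps\Lambda(P_+)<0,
$$
which is absurd.

So $\mathscr A$ has a component $(\alpha_*,\infty)$ with $\alpha_*$ finite. The
bound \eqref{upper} passes to $v_{\alpha_*}$, which therefore cannot blow up.
Thus $\alpha_*\in\mathscr G\setminus\mathscr A$ and, by continuity,
$e(\alpha_*)=0$. This means that $v_{\alpha_*}'\to-1$ at $+\infty$, and the
convergence is exponentially fast by \eqref{ode}. Hence
$u=v_{\alpha_*}+\log\cosh t$ is a bounded solution of \eqref{nir} on
$\Sp\setminus\{P_\pm\}$, and it extends to a solution on $\Sp$.
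\vskip4pt
\noindent
\textbf{Step III.} From now on $K$ is admissible. Fix $c>-\min K$, and for
$s\in[0,1]$ let $K_s=1-s+s(K+c)$. These functions lie between two positive
constants. Define $\Phi\colon X\times B\to\R^3$ by
$$
\Phi_j(v,\xi)=\int_{\Sp}\langle\nabla(K\circ\varphi_\xi),\nabla x_j\rangle
\,e^{2v}d\sigma,\qquad\text{so that}\qquad\Phi(0,\xi)=G(\xi).
$$
We claim that the set
$$
\mathscr Z=\big\{(s,v,\xi)\in[0,1]\times X\times B:\
-\Delta v+1=(K_s\circ\varphi_\xi)e^{2v},\ \ \Phi(v,\xi)=0\big\}
$$
is compact. By Lemma~\ref{norm}(iii), it suffices to exclude a sequence
$(s_j,v_j,\xi_j)\in\mathscr Z$ with $\xi_j=\rho_jP_j$ and $y_j\to0$. For such a
sequence, set
$$
f_j=K\circ\varphi_{\xi_j}-K(P_j),\qquad
w_j=v_j+\tfrac12\log K_{s_j}(P_j)\in X.
$$
Then $f_j\to0$ in $L^{4/3}$ by \eqref{L43}, and
$$
(-\Delta-2)w_j=\frac{s_j}{K_{s_j}(P_j)}\,f_je^{2w_j}+\big(e^{2w_j}-1-2w_j\big).
$$
By parts (iii) and (ii) of Lemma~\ref{norm}, $w_j\to0$ in $C^1$. Since $w_j$ is
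orthogonal to the kernel of $-\Delta-2$, elliptic estimates and the Sobolev
embedding give, after the quadratic term is absorbed,
$$
\|w_j\|_{W^{1,4}}\leq C\|w_j\|_{W^{2,4/3}}\leq C\|f_j\|_{L^{4/3}}.
$$
We now integrate by parts in the identity $\Phi(w_j,\xi_j)=0$ and find
$$
0=-\int_{\Sp}f_j\operatorname{div}\big(e^{2w_j}\nabla x\big)d\sigma
=G(\xi_j)+O\big(\|f_j\|_{L^{4/3}}\|w_j\|_{W^{1,4}}\big).
$$
In view of \eqref{L43}, this yields
$$
|G(\xi_j)|\leq C\big(y_j^2|g(P_j)|^2+y_j^3\big)\leq Cy_j\big(y_j|g(P_j)|+y_j^2\big),
$$
which contradicts Proposition~\ref{count}(i).
\vskip4pt
\noindent
\textbf{Step IV.} (b) implies (c).

For large $j$, the function $K+c_j$ is a positive multiple of $K_{s_j}$, with
$s_j=(c_j-c+1)^{-1}\to0$. So $K_{s_j}$ is a curvature. By Lemma~\ref{norm}(i)
there are $\xi_j\in B$ and a solution $v_j\in X$ with curvature
$K_{s_j}\circ\varphi_{\xi_j}$. As $s_j>0$, \eqref{kw} gives $\Phi(v_j,\xi_j)=0$.
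By Step III, a subsequence of $(s_j,v_j,\xi_j)$ converges to some
$(0,v,\xi)\in\mathscr Z$. Then $v=0$ by Lemma~\ref{norm}(ii), and
$G(\xi)=\Phi(0,\xi)=0$.
\vskip4pt
\noindent
\textbf{Step V.} (d) implies (a).

Let $X_e$ consist of the functions in $X$ which are even in $x_2$. For
$(s,v,\xi)\in[0,1]\times X_e\times D$, let $b\in\R^3$ be the unique vector such
that
$$
\int_{\Sp}(K_s\circ\varphi_\xi-b\cdot x)\,e^{2v}x\,d\sigma=0.
$$
By symmetry, $b_2=0$ and $\Phi_2(v,\xi)=0$. We define
$$
T_s(v,\xi)=(1-\Delta)^{-1}\big[(K_s\circ\varphi_\xi-b\cdot x)e^{2v}-1+v\big],
\qquad
F_s(v,\xi)=\big(v-T_s(v,\xi),\,\Phi(v,\xi)\big).
$$
The map $T_s$ takes values in $X_e$. On bounded subsets of
$X_e\times\overline{D_\rho}$, with $\rho<1$, the maps $F_s$ form a homotopy of
compact perturbations of the identity of $X_e\times\R^2$.

If $v=T_s(v,\xi)$, then $v$ solves \eqref{nir} with curvature
$K_s\circ\varphi_\xi-b\cdot x$, and \eqref{kw} gives
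\begin{equation}
\label{mult}
s\,b\cdot\Phi(v,\xi)=\int_{\Sp}|\nabla(b\cdot x)|^2e^{2v}d\sigma.
\end{equation}
Hence $b=0$ at every zero of $F_s$, and all these zeros belong to $\mathscr Z$.
By Step III they lie in $\mathscr B\times D_\rho$, for a large ball
$\mathscr B\subset X_e$ and $\rho$ close to $1$. So the Leray--Schauder degree
of $F_s$ on this set does not depend on $s$.

The map $T_0$ does not depend on $\xi$. By \eqref{mult} and
Lemma~\ref{norm}(ii), its only fixed point is $v=0$. For $s=0$ and small
$v\in X_e$ we have $b=O(\|v\|_\infty^2)$, so that $T_0'(0)=3(1-\Delta)^{-1}$.
This operator does not have the eigenvalue $1$ on $X_e$, and therefore
$\deg({\rm Id}-T_0,\mathscr B,0)=\pm1$. Replacing $\Phi(v,\xi)$ by
$\Phi(\theta v,\xi)$, with $\theta\in[0,1]$, does not change the zeros of $F_0$.
By the product formula and Proposition~\ref{count}(ii),
$$
\deg(F_1,\mathscr B\times D_\rho,0)=\pm\deg(G,D_\rho,0)=\mp m(K)\neq0.
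$$
So $(K+c)\circ\varphi_\xi$ is a curvature for some $\xi$, and hence so is $K+c$.
\end{proof}

Part (i) gives an exact threshold in an explicit family.

\begin{corollary}
\label{cubic}
Let $c>0$ and $-1\leq b<1$. The polynomial
$$
K=c+(1-x_3)^2(b-x_3)
$$
is a curvature if and only if $b<0$. In particular, $1-x_3(1-x_3)^2$ is positive
and satisfies \eqref{CL}, but is not a curvature.
\end{corollary}
\begin{proof}
We have $k'(s)=(1-s)(3s-1-2b)$, so $K$ is a valley, and it is positive at both
poles. Since $k'(-1)<0$, formula \eqref{poles} gives $\Lambda(P_-)=-\infty$,
while $\Lambda(P_+)=\frac18\int_{-1}^1(b-s)\,ds=b/4$. For $c=1$ and $b=0$, the
minimum of $K$ is $23/27$.
\end{proof}

On the existence side, part (iii) extends the theorem of Xu and Yang, for
positive functions of class $C^3$, to degenerate critical points.

\begin{corollary}
Let $K$ be positive and admissible, with $k$ not monotone. If $\Lambda>0$ at the
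minima and $\Lambda<0$ at the maxima of $K$ on $\mathcal C$, as is the case
under \eqref{nd}, then $K$ is a curvature.
\end{corollary}
\begin{proof}
There are at least two minima on $\mathcal C$, so $m(K)\geq1$.
\end{proof}

\begin{remark}
The obstruction in Corollary~\ref{cubic} is not detected by the sign conditions
of \cite{be,kw}. For a conformal vector field $Y$, the mean of $Y(K)$ over a
parallel is a fixed multiple of $(1-x_3^2)k'(x_3)$. Since $k'$ changes sign,
$Y(K)$ either changes sign or vanishes identically.
\end{remark}

\vskip4pt
\noindent
Lastly, condition \eqref{CL} cannot be repaired by asking for more sign changes.

\begin{observation}
For every integer $r\geq1$ there is a positive $k\in C^\infty([-1,1])$ such that
$k'$ changes sign exactly $r$ times and $k(x_3)$ is not a curvature.
\end{observation}
\begin{proof}
Take a smooth $k_0$ with $k_0'>0$ on $[-1,0)$ and $k_0=0$ on $[0,1]$. Take
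$\chi\in C_c^\infty((0,1))$ which changes sign exactly $r$ times, starting with
positive values. Let $K=k_0(x_3)+\delta\int_0^{x_3}\chi^3$, with $\delta>0$. The
pole $P_-$ is a minimum with $\Lambda=+\infty$. All the other critical points
lie in the closed northern hemisphere. There $\Delta K=0$ at each of them,
because $(\chi^3)'$ vanishes wherever $\chi$ does, and so $\Lambda=R/(16\pi)$.
For $\delta=0$ the continuous function $R$ is negative on that hemisphere, and
$R$ depends linearly on $K$. Hence, for small $\delta$, we have $\Lambda<0$ at
all these points. Then $K$ is admissible and $m(K)=1-0-1=0$. By
Theorem~\ref{main}(iii), $K+c$ is not a curvature when $c$ is large.
\end{proof}

\end{document}
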